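\documentclass[amssymb,amsmath]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\square$\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Fresnel Limit of the Single- and Double-Slit Experiments with Quantum Walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pattern left on a distant screen by a two-dimensional quantum walker that crosses a
broken-link barrier with slits. The slits scale as the square root of the distance, and all reflections
at the barrier are taken into account. For the Hadamard, Grover, and Fourier coins we prove that the
accumulated probability converges to an explicit mixture of Fresnel patterns, except that the last two
coins can make the geometric image of the slits brighter by a logarithmic factor. Behind two narrow
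slits the Hadamard walker has arbitrarily many fringes, while the Grover walker has exactly three peaks.
\end{abstract}

\maketitle

\section{Introduction}

Quantum walks go back to Aharonov, Davidovich, and Zagury~\cite{Aharonov} in discrete time and to
Farhi and Gutmann~\cite{Farhi} in continuous time. On an unobstructed lattice their long-time behavior
is well understood. The position grows linearly with time, and its rescaled law is the distribution of
the group velocity~\cite{Konno,GJS,Watabe}.

Less is known in the presence of extended obstacles. The broken-link model of Romanelli
\textit{et al.}~\cite{Romanelli} was carried to two dimensions by Oliveira, Portugal, and
Donangelo~\cite{Oliveira}, who then used it to simulate Young's experiment~\cite{OPD}. They found that
the pattern depends strongly on the coin. The Hadamard walker gave up to nine peaks and an almost dark
first minimum. The Grover walker always gave three peaks, with high minima in the same geometry, and the
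Fourier walker resembled it.

The later studies of this experiment that we know of are also numerical~\cite{QWalk,Gremlin}. The closest
analytical result is due to Konno, Matsutani, Segawa, and Terada~\cite{KMST}. They found the interference
factor in the limit law of a one-dimensional Hadamard walker started at two sites, with no barrier. The
scattering theory of Ref.~\cite{KKMS} covers finite-rank perturbations of a free walk, and so excludes an
infinite wall. Wiener--Hopf methods treat cracks in a scalar lattice at a single frequency~\cite{MAK}.

Here we prove a limit theorem for the model and the observable of Ref.~\cite{OPD}. The walker starts at
one site, the barrier and the screen lie at distances of order $N$, and the slits have sizes of order
$\sqrt N$. The theorem covers the three coins, every initial coin state, and every finite arrangement of
slits. It also shows why the coins differ. The Grover and Fourier walks have frequencies at which a beam
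does not spread, an effect called self-collimation in photonic crystals~\cite{Kosaka}. The Hadamard walk
has none.

The Fresnel--Kirchhoff formula is classical in optics, where one postulates that the field in the aperture
is the incident field~\cite{Born}. We cannot assume this, since the barrier reflects and may guide waves,
and since the walker contains all frequencies. Moreover, the signal is only of order $N^{-1/2}$, so every
error must be smaller than that. We split the incident wave into parts that pass, parts that are blocked,
and a remainder controlled by unitarity, in the spirit of geometric scattering theory~\cite{Enss}.

Sec.~\ref{sec:model} describes the model and states the theorem, which is proved in Sec.~\ref{sec:proof}.
Sec.~\ref{sec:one} gives closed forms and applies them to one slit, and Sec.~\ref{sec:two} counts the
fringes of two slits. Sec.~\ref{sec:conc} summarizes the results and their limits.

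\section{Quantum Walks with a Slitted Barrier}\label{sec:model}

A state assigns a vector in $\mathbb C^4$ to each site $(x,y)\in\mathbb Z^2$. Its components are labeled
by the directions $\nu=(1,1),(1,-1),(-1,1),(-1,-1)$. One step applies the coin $C$ at every site and then
displaces the component $\nu$ by $\nu$. If the corresponding link is broken, the component stays in place
and its label becomes $-\nu$. This is the unitary rule of Refs.~\cite{Oliveira,OPD}. The Hadamard coin is
$H\otimes H$. The Grover and Fourier coins have entries $\frac12-\delta_{jl}$ and $\frac12 i^{jl}$, with
$0\le j,l\le3$. The walker starts at the origin with a unit coin vector $\alpha$. It visits only sites
with $x+y$ even, but it is convenient to keep all of $\mathbb Z^2$.

Fix $r>1$ and a finite union $A$ of disjoint compact intervals of positive length. The barrier is the
column $x=N$ and the screen is the column $x=X=\lfloor rN\rfloor$. Put
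\begin{equation}
F=\sqrt{N(X-N)/X},\qquad b(y)=\frac{Ny}{XF}.
\end{equation}
The site $(N,y)$ is open if $y\in FA$. Otherwise it is closed, and its four links are broken. We write
$U_A$ for the evolution operator, $U_0$ for the one with no barrier, and $U_w$ for the one with all
barrier sites closed.

The line from the origin to $(X,y)$ crosses the barrier at height $Fb(y)$. Hence, in the screen coordinate
$b$, the set $A$ is the geometric image of the slits. Let $P_{x,y}(t)$ be the position distribution. For a
compact interval $J$ we study
\begin{equation}
\Sigma_N(J,\tau)=\frac NF\sum_{b(y)\in J}\ \sum_{t\le\tau X}P_{X,y}(t).
\end{equation}
Asymptotically, $\Sigma_N/|J|$ is $X$ times the probability accumulated until time $\tau X$, averaged over
the rows of the window $J$.

On plane waves $e^{i(\xi x+ky)}$ the operator $U_0$ acts as
$U(\xi,k)=\mathrm{diag}(e^{-i(\nu_1\xi+\nu_2k)})\,C$. We write its eigenvalues as $e^{-i\omega}$. Let
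$z=e^{i\zeta}$, $k'=k-k_*$, and $q=\cos k'$, with $k_*$ and $c$ as in Table~\ref{tab}. Up to a nonzero
constant, $\det(1-zU)$ equals $z^2Q$ for the Hadamard and Fourier coins and $z(1-z^2)Q$ for the Grover
coin, where
\begin{equation}\label{Q}
Q=c^2+q^2+2cq\cos\zeta-2\sin^2\zeta\quad\text{(Hadamard)},\qquad
Q=\iota c^2+Bqc-E\quad\text{(Grover, Fourier)}.
\end{equation}
Indeed, the Hadamard frequencies are $\omega_1+\omega_2$, with $\sqrt2\sin\omega_1=\sin\xi$ and
$\sqrt2\sin\omega_2=\sin k$. The elementary symmetric functions of the eigenvalues are
$(-2cq,0,2cq,-1)$ for the Grover coin and $(2e^{i\pi/4}cq,(i-1)c^2,-2e^{i\pi/4}cq,-i)$ for the Fourier
coin.

\begin{table}[h]
\caption{Dispersion data of the three coins.}\label{tab}
\begin{tabular}{l|c|c|c|c|c|c}
 & $c$ & $k_*$ & $\iota$ & $B$ & $E$ & roots $c$ at $q=1$, $\zeta=\omega$\\ \hline
Hadamard & $\sin\xi$ & $\pi/2$ & & & &
 $\sqrt2\sin(\omega-\frac\pi4),\ -\sqrt2\sin(\omega+\frac\pi4)$\\
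Grover & $\cos\xi$ & $0$ & $0$ & $1$ & $-\cos\zeta$ & $-\cos\omega$\\
Fourier & $\cos\xi$ & $-\pi/4$ & $1$ & $2\sqrt2\sin\zeta$ & $\sqrt2\sin(2\zeta+\frac\pi4)$ &
 $\cos(\omega+\frac\pi8)/\cos\frac\pi8,\ -\sin(\omega+\frac\pi8)/\sin\frac\pi8$
\end{tabular}
\end{table}

Waves with $k=k_*$ hit the barrier at normal incidence. So do those with $k=k_*+\pi$, which are equivalent
because $U(\xi+\pi,k+\pi)=U(\xi,k)$. For all but finitely many $\omega$, exactly one root in the last
column of the table lies in $(-1,1)$, and its derivative in $\omega$ is not zero. It defines one
right-moving mode. We denote by
\begin{equation}
v=\Big(\frac{\partial\xi}{\partial\omega}\Big)^{-1}>0,\qquad
\kappa=-\Big(\frac{\partial^2\xi}{\partial k^2}\Big)^{-1},\qquad w=\|\Pi\alpha\|^2
\end{equation}
its velocity, effective wave number, and weight, where $\Pi$ is the projector on its eigenvector. The
zeros of $E$ are the \emph{collimated} frequencies. There $c=0$ solves $Q=0$ for every $k$, and
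$\kappa=\infty$. Finally, let
\begin{equation}
D(\kappa,b)=\frac{|\kappa|}{2\pi}\Big|\int_Ae^{i\kappa(u-b)^2/2}\,du\Big|^2
\end{equation}
be the monochromatic Fresnel pattern of $A$.

\begin{theorem}\label{main}
Let $\tau>1$, and let $J$ be a compact interval.

(a) For the Hadamard coin and any $J$, and for the Grover and Fourier coins when $J\cap A=\emptyset$,
\begin{equation}\label{law}
\lim_{N\to\infty}\Sigma_N(J,\tau)=\int_J\cI(b)\,db,\qquad
\cI(b)=\frac1{2\pi^2}\int_{\{\omega\in[0,2\pi):\,v>1/\tau\}}\frac{w|\kappa|}{v^2}\,D(\kappa,b)\,d\omega .
\end{equation}

(b) For the Grover and Fourier coins, if $J\subset A$ and no collimated frequency has $v=1/\tau$,
\begin{equation}\label{loglaw}
\lim_{N\to\infty}\frac{\Sigma_N(J,\tau)}{\log N}=\frac{|J|}{2\pi^2}
\sum_{\omega:\ E=0,\ v>1/\tau}\frac wv .
\end{equation}
\end{theorem}

\section{The Pattern on the Screen}\label{sec:proof}

Fix $\sigma>0$ and put $\zeta=\omega+i\sigma/X$. The resolvents $(1-zU)^{-1}$ of all our unitary operators
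then have norm $O(N)$. The symbol $\lesssim$ hides constants independent of $N$ and $\omega$. A function
is \emph{negligible} if its $\ell^2$ norm is $O(N^{-n})$ for every $n$, uniformly in $\omega$. A hat
denotes the Fourier transform in $y$. We fix a small $\gamma>0$ and put $\delta=\gamma/100$. The constants
in exponents written $O(\gamma)$ depend only on the coin.

Let $\Psi=\sum_tz^t\psi(t)=(1-zU_A)^{-1}\psi(0)$, and let $\|\cdot\|_J$ be the $\ell^2$ norm over the
window. Parseval's identity gives
\begin{equation}\label{laplace}
L_N(\sigma):=\frac NF\sum_{b(y)\in J}\sum_te^{-2\sigma t/X}P_{X,y}(t)
=\frac NF\int_0^{2\pi}\|\Psi(X,\cdot)\|_J^2\,\frac{d\omega}{2\pi}.
\end{equation}
We call an error in $\Psi(X,\cdot)$ \emph{admissible} if its squared norm has integral $o(N^{-1/2})$ over
$\omega$. By the triangle inequality, such errors change $L_N^{1/2}$ by $o(1)$.

\subsection{Incident waves}

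An \emph{incident wave} is a square-summable solution $\Phi$ of $(1-zU_0)\Phi=0$ on the half-plane
$x\ge N/4$. Let $\theta(x)$ rise linearly from $0$ at $x=N/3$ to $1$ at $x=2N/3$, and be constant
elsewhere. Define
\begin{equation}
f=(1-zU_0)\theta\Phi=-z[U_0,\theta]\Phi,\qquad \cS\Phi=\big((1-zU_A)^{-1}f\big)(X,\cdot).
\end{equation}
For the free wave $\Phi_0=(1-zU_0)^{-1}\psi(0)$ we have $(1-zU_A)(1-\theta)\Phi_0=\psi(0)-f$. Therefore
$\Psi(X,\cdot)=\cS\Phi_0$.

\begin{lemma}\label{stab}
Every incident wave satisfies $\|\cS\Phi\|\lesssim\max_{N/4\le x\le3N/4}\|\Phi(x,\cdot)\|$. If $\beta(k)$
is a Fourier multiplier with $|\beta|\le1$, then $\|\cS(\beta\Phi_0)\|^2\lesssim|\mathrm{supp}\,\beta|$.
\end{lemma}

\begin{pf}
Let $W=(1-zU_A)^{-1}f$. Since $\theta$ has slope $O(1/N)$, we have
$\|W\|^2\lesssim N^2\|f\|^2\lesssim N\max\|\Phi(x,\cdot)\|^2$.

To the right of the barrier $W$ solves the free equation. Applying the adjugate of $1-zU$ shows that, for
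$x\ge N+10$, each component of $\widehat W(x,k)$ obeys a scalar recurrence in $x$ with symbol
$\det(1-zU)$. Its order is at most four. By the Cayley--Hamilton theorem, the values along a progression
of any step $n$ also obey a nontrivial recurrence with five coefficients. Placing the largest coefficient
at $X$ gives
\[
|\widehat W(X,k)|^2\le4\sum_{0<|j|\le4}|\widehat W(X+jn,k)|^2 .
\]
We average over $1\le n\le(X-N)/5$ and integrate in $k$. This yields
$\|W(X,\cdot)\|^2\lesssim\|W\|^2/N$, which proves the first claim.

For real $k$, the components of $(1-zU(\xi,k))^{-1}\alpha$ are $O(N)$. Their real and imaginary parts are
ratios of trigonometric polynomials in $\xi$ of bounded degree, so they have boundedly many intervals of
monotonicity. Their total variation is thus $O(N)$, an argument taken from Ref.~\cite{LT}. One integration
by parts gives $|\widehat\Phi_0(x,k)|\lesssim N/x$, and the second claim follows.
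\end{pf}

The operator $V=U_w-U_0$ acts only on the columns $N-1,N,N+1$. Let $G$ be the restriction of
$(1-zU_0)^{-1}$ to these columns. At fixed $k$, both are $12\times12$ matrices. The wave
$\Phi^w=(1-zU_w)^{-1}f$ vanishes for $x\ge N$. By the resolvent identity it equals $M\Phi$ on the three
columns, where $M=(1-zGV)^{-1}$. This inverse exists for $|z|<1$ and real $k$, because $1-zU_w$ is
invertible. We shall use two criteria.

\begin{itemize}
\item If $\Phi$ is negligible at the ends of the broken links, then it \emph{passes}:
$\cS\Phi-\Phi(X,\cdot)$ is negligible.
\item If $M\Phi$ is negligible at the ends of the links of the open sites, then $\Phi$ is \emph{blocked}:
$\cS\Phi$ is negligible.
\end{itemize}
In the first case $(1-zU_A)\theta\Phi-f$ is negligible, and in the second $(1-zU_A)\Phi^w-f$ is. The
resolvent bound gives both conclusions.

\subsection{Rays}

For real $k$ and $x\ge N/4$, when the roots of $Q$ are simple, the residue theorem gives
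\begin{equation}\label{modes}
\widehat\Phi_0(x,k)=\sum_je^{i\xi_jx}\varphi_j(k),\qquad \mathrm{Im}\,\xi_j>0 .
\end{equation}
There is one term for each root $c$. For the right-moving mode at normal incidence, the value of $\varphi$
at real frequency is $\Pi\alpha/v$.

The slope of a mode is $s=-\partial\xi/\partial k$. Differentiating $Q=0$ gives
\begin{equation}\label{slope}
s^2=\frac{(2-c^2)\sin^2k'}{(2-q^2)(1-c^2)}\quad\text{(Hadamard)},\qquad
s=\frac{Bc^2\sin k'}{(\iota c^2+E)\sin\xi}\quad\text{(Grover, Fourier)}.
\end{equation}
In the first case we used $(q+c\cos\zeta)^2=(2-c^2)\sin^2\zeta$ and the same identity with $c$ and $q$
exchanged. For $|\mathrm{Im}\,k|\le1$ we deduce
\begin{align}
|s|&\gtrsim|\sin k'| &&\text{(Hadamard, if $|c|\le1.3$)},\label{lowH}\\
|s|&\gtrsim|B|^{1/2}\min\big(1,|c|^2/|E|\big)\,|\sin k'|\gtrsim|B|^{1/2}|E|\,|\sin k'|
&&\text{(Grover, Fourier)}.\label{lowG}
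\end{align}
For the second line, $Q=0$ implies $|E|\lesssim|c|$. For the Grover coin $|\sin\xi|\le1+|c|$. For the
Fourier coin $c$ is bounded and $\sin^2\xi=1-E+Bqc=O(|B|)$.

\begin{lemma}\label{alg}
There is a constant $K$ and, for each $\omega$, a set $Z$ of at most $K$ points of
$\mathbb C/2\pi\mathbb Z$ with the following property. Let $1/N\le\eta\le1/10$, and let $k_0$ be real with
$\dist(k_0,Z)>3\eta$. On the complex disc $\Delta=\{|k-k_0|\le2\eta\}$ the roots are simple, and
$e^{\pm i\xi_j}$, $\varphi_j$, and $M$ are holomorphic and bounded by $N^K$.
\end{lemma}

\begin{pf}
The entries of $G$, like the $\varphi_j$, are computed by residues. Hence every function in the statement
is rational in $z$, $e^{ik}$, and the roots $e^{i\xi_j}$. It therefore solves a fixed polynomial equation
with coefficients in $\mathbb C[z,e^{ik}]$ and nonzero discriminant. Let $Z$ be the set of $k$ at which
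one of the leading coefficients or discriminants vanishes, including those of $Q$ as an equation for
$e^{i\xi}$.

A nonzero polynomial in $z$ has modulus at least $N^{-O(1)}$ on $|z|=e^{-\sigma/X}$ for large $N$. So each
of these polynomials, regarded as a polynomial in $e^{ik}$, has a coefficient of at least that size, and
$Z$ has bounded cardinality. Factoring the leading coefficients shows that they are at least $N^{-O(1)}$
on $\Delta$. All branches are then holomorphic there, and the usual bound for the roots of a polynomial
gives $N^K$.
\end{pf}

A \emph{packet} is an incident wave $\beta(k)e^{i\xi_jx}\varphi_j(k)$, where $\beta$ is supported in
$|k-k_0|\le\eta$, $|\beta^{(n)}|\lesssim_n\eta^{-n}$, and $k_0$ is as in Lemma~\ref{alg}.

\begin{lemma}\label{ray}
Let $m\eta\ge N^{\delta/2}$. A packet is blocked if $\dist(Ns(\Delta),FA)\ge m$, and it passes if
$\dist(Ns(\Delta),\mathbb R\setminus FA)\ge m$. On the column $X$ it is negligible at the rows whose
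distance from $Xs(\Delta)$ is at least $m$.
\end{lemma}

\begin{pf}
All the values involved have the form $\int e^{i(ky+x\xi)}g\beta\,dk$, with $x=N$ or $X$. Here $g$ is
holomorphic and $O(N^{O(1)})$ on $\Delta$, and $|e^{ix\xi}|\le1$ for real $k$. The derivative of the phase
is $y-xs$. If its modulus is at least $m'$ on $\Delta$, then $n$ integrations by parts and Cauchy's
estimates give the bound $O_n(N^{O(1)}(m'\eta)^{-n})$, where the power of $N$ does not depend on $n$. We
sum over the relevant rows and apply the two criteria.
\end{pf}

Below we cut $\Phi_0$ with a smooth partition of unity into intervals of length $2\eta$ in $k$. By
Lemma~\ref{stab}, \emph{discarding} some intervals produces a squared error bounded by a constant times
their total length. We always discard those whose center is within $3\eta$ of $Z$, at cost $O(\eta)$. The
others split into packets.

For the Hadamard coin, $c$ is a root of a monic quadratic and varies by $o(1)$ on $\Delta$. Either
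Eq.~\eqref{lowH} holds throughout $\Delta$, or $|c|\ge1.2$ there. In the second case the packet decays
exponentially in $x$ at a fixed rate, and is blocked by Lemma~\ref{stab}. We ignore such packets from now
on.

\subsection{Regular frequencies}

Let $\Omega$ be the set of real frequencies at which $\sin\omega$, $B$, or $E$ vanishes, the roots in
Table~\ref{tab} coincide or equal $\pm1$, or the boundary value of $\det(1-zGV)$ at $k=k_*$ vanishes. This
determinant is an algebraic function of $z$, holomorphic in the unit disc and equal to $1$ at $z=0$. Hence
$\Omega$ is finite modulo $2\pi$. Put $d=\dist(\omega,\Omega)$, and call $\omega$ \emph{regular} if
$d\ge N^{-\gamma}$.

A nonzero algebraic function is bounded above and below by powers of the distance to its zeros and
singularities. Thus, at a regular frequency, $v$, $|\kappa|$, $1/|\kappa|$, and the imaginary part of the
evanescent root $\xi$ (if there is one) are at least $N^{-O(\gamma)}$. The same holds for the separation
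of the roots and for the determinant above. By the implicit function theorem, $\xi_j$, $\varphi_j$, and $M$
extend holomorphically to a polydisc of radius $N^{-O(\gamma)}$ about $(\omega,k_*)$, with bounds
$N^{O(\gamma)}$.

Let $\rho=N^{-9/20}$. Take a cutoff $\beta_0$, smooth on the scale $\rho$, equal to $1$ for
$|k'|\le\rho$ and to $0$ for $|k'|\ge2\rho$. We first treat
$(1-\beta_0(k)-\beta_0(k-\pi))\Phi_0$, using $\eta=N^{-1/2-\delta}$. The discarded part is admissible. By
Eqs.~\eqref{lowH} and~\eqref{lowG}, every remaining packet has $N|s|\gtrsim N^{11/20-\gamma}$ on its disc.
It is blocked, by Lemma~\ref{ray} with $m=N^{21/40}$.

Next consider $\beta_0\Phi_0$. The evanescent term is negligible. Let $\xi$ and $\varphi$ refer to the
propagating term. Let $\beta_1$ be a cutoff like $\beta_0$, with $N^{-1/8}$ in place of $\rho$. Since
$\xi$ is real for real $\zeta$ and $k$, on the support of $\beta_1$ we have
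\begin{equation}\label{damp}
X\,\mathrm{Im}\,\xi=\sigma/v+O(N^{-1/8+O(\gamma)}).
\end{equation}
Define $\Gamma(y)$ by $\widehat\Gamma=\beta_0e^{iN\xi}$, so that
$|\Gamma(y)|\lesssim\rho\,e^{-\sigma N/(Xv)}$. Write $\Gamma=\Gamma_e+\Gamma_o+\Gamma_c$. Here $\Gamma_e$
is the restriction to the rows within $N^{1/4}$ of an endpoint of $FA$, and $\Gamma_o$ and $\Gamma_c$ are
the restrictions to the remaining open and closed rows. The propagating term is the sum of three incident
waves,
\begin{equation}
\widehat\Phi_l(x,k)=\beta_1(k)\,\widehat\Gamma_l(k)\,e^{i\xi(x-N)}\varphi(k),\qquad l=e,o,c .
\end{equation}

On the three columns of the barrier, $\Phi_l$ and $M\Phi_l$ are convolutions of $\Gamma_l$ with kernels
whose symbols have $n$-th derivatives $O_n(N^{n/8+O(\gamma)})$. These kernels have negligible tails beyond
$N^{1/4}/2$. Hence $\Phi_o$ passes and $\Phi_c$ is blocked. For $\Phi_e$, Eq.~\eqref{damp} shows that the
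growth of $e^{i\xi(x-N)}$ to the left is compensated by the damping factor in $\Gamma$. Lemma~\ref{stab}
gives
\[
\|\cS\Phi_e\|^2\lesssim N^{1/4+O(\gamma)}\rho^2=N^{-13/20+O(\gamma)},
\]
which is admissible.

It remains to evaluate $\Phi_o(X,\cdot)$. Let $(x,g,\beta)$ be $(N,1,\beta_0)$ or $(X-N,\varphi,\beta_1)$,
and let $\xi_0$ and $g_0$ be the values at $(\omega,k_*)$. For $|y|\lesssim\sqrt N$,
\begin{equation}\label{sp}
\int e^{i(ky+x\xi)}g\beta\,\frac{dk}{2\pi}
=e^{i(k_*y+x\xi_0)}e^{-\sigma x/(Xv)}g_0\,\mathcal K(x,y)+O(N^{-4/5+O(\gamma)}),\qquad
\mathcal K(x,y)=\sqrt{\frac{\kappa}{2\pi ix}}\,e^{i\kappa y^2/2x}.
\end{equation}
To see this, note that $\xi$ is even in $k'$. On the interval $|k'|\le2\rho$, Taylor's formula gives
\[
x\xi=x\xi_0+\frac{i\sigma x}{Xv}-\frac{xk'^2}{2\kappa}+O(N^{-7/20+O(\gamma)}).
\]
On $|k'|\ge\rho$ we have $|y-xs|\gtrsim N^{11/20-O(\gamma)}$. That part of the integral, and of the
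corresponding Gaussian integral, is negligible by integration by parts on the scale $\rho$.

The function $\Phi_o(X,\cdot)$ is the convolution of $\Gamma_o$ with the second of these two integrals.
Replacing the sum by an integral over $FA$ costs $O(N^{-3/4+O(\gamma)})$ per row, which is admissible on
the window. Up to a phase we are left with
\[
e^{-\sigma/v}\,\frac{\Pi\alpha}{v}\int_{FA}\mathcal K(X-N,y-y')\,\mathcal K(N,y')\,dy'.
\]
Completing the square shows that the squared modulus of the integral is $|\kappa|D(\kappa,b(y))/(2\pi X)$.

Multiplication by $(-1)^{x+y}$ commutes with the evolutions and fixes $\psi(0)$. So the part near
$k_*+\pi$ contributes the same amplitude multiplied by $(-1)^{X+y}$. We sum over the rows with $X+y$ even.
Up to admissible errors and a Riemann-sum error $o(1)$, the regular frequencies contribute to $L_N(\sigma)$
the amount
\begin{equation}\label{reg}
\frac1{2\pi^2}\int_{d\ge N^{-\gamma}}e^{-2\sigma/v}\,\frac{w|\kappa|}{v^2}\int_JD(\kappa,b)\,db\,d\omega .
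\end{equation}

\subsection{Exceptional frequencies}

Now let $d<N^{-\gamma}$, and take $\eta=N^{-1/2+\delta}$ and $m=N^{1/2-\delta/2}$.

Suppose first that the nearest point of $\Omega$ is not collimated, which is always the case for the
Hadamard coin. Then $|s|\gtrsim d^{1/2}|\sin k'|$. Discard the intervals that meet the set
$|\sin k'|\le N^{-1/2+3\delta}d^{-1/2}$. The integrated cost is $O(N^{-1/2+3\delta-\gamma/2})$, which is
admissible. All other packets have $N|s|\gtrsim N^{1/2+3\delta}$ and are blocked.

Suppose next that the nearest point $\omega_c$ is collimated. It is a simple zero of $E$, and
$B(\omega_c)\ne0$. By Lemma~\ref{stab}, the whole wave is an admissible error on the range
$d\le N^{-1/2-\delta}$. For larger $d$ put $\epsilon=E(\omega)/B(\omega)$. This is real and of order $d$,
and $E(\zeta)/B(\zeta)=\epsilon\,(1+O(N^{-1/3}))$.

Consider an interval whose center has $|q|\le N^{-2\delta}$. On its disc, $Q=0$ gives
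$|E|\lesssim|c|^2+N^{-2\delta}|c|$. Hence
\[
|c|^2/|E|\gtrsim\min(1,|E|N^{4\delta})\gtrsim N^{-1/2+3\delta},
\]
and its packets are blocked by Eq.~\eqref{lowG}.

On the other intervals $|E|/|q|^2\lesssim N^{-\gamma/2}$. Up to factors $1+O(N^{-\gamma/2})$, the roots are
$c_1=E/(Bq)$ and, for the Fourier coin, $c_2=-Bq$. The second root has $|s|\gtrsim|\sin k'|$. We discard
the intervals that meet $|\sin k'|\le N^{-1/2+3\delta}$, and the remaining packets of $c_2$ are then
blocked. For the first root, Eq.~\eqref{slope} gives, on the disc with center $k_0$,
\begin{equation}\label{Y}
Ns=Y(k_0)\big(1+O(N^{-\gamma/2})\big)+O(N^{1/2-\gamma/2}),\qquad
Y(k)=\pm N\epsilon\,\frac{\sin k'}{\cos^2k'}.
\end{equation}
The sign is that of $\sin\xi\approx\pm1$, and is constant on each of the two arcs $|q|>N^{-2\delta}$. The
last error term bounds the variation of $Y$ over the disc, which is $O(N^{1+6\delta}d\eta)$.

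On each arc $Y$ is monotone, with $|Y'|\ge N|\epsilon|$. We also discard the intervals for which $Y(k_0)$
lies within $3m$ of an endpoint of $FA$ or $FJ$. The total discarded length is
\begin{equation}\label{cost}
O\big(m/(Nd)+N^{-1/2+3\delta}\big).
\end{equation}
Its integral is $O(N^{-1/2-\delta/2}\log N+N^{-1/2+3\delta-\gamma})$, which is admissible.

By Lemma~\ref{ray} and Eq.~\eqref{Y}, a retained packet of $c_1$ passes if $Y(k_0)\in FA$ and is blocked
otherwise. A passing packet lands inside the window if $Y(k_0)\in FJ$, and outside it otherwise, up to
negligible terms. In particular, in case (a) of the theorem all the exceptional frequencies produce only
an admissible error.

In case (b), the passing intervals have total length $O(F/(Nd)+\eta)$. By Lemma~\ref{stab}, the range
$N^{-1/2-\delta}\le d\le N^{-1/2+\delta}$ therefore contributes $O(\delta\log N)$ to $L_N$.

For $N^{-1/2+\delta}\le d\le N^{-\gamma}$, the set where $Y\in FJ$ has $|\sin k'|\lesssim N^{-\delta}$. Its
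measure is $(2+o(1))F|J|/(N|\epsilon|)$, which dominates Eq.~\eqref{cost}. At $(\omega_c,k_*)$ the root
$c=0$ is simple and its mode is holomorphic. With $v$ and $w$ evaluated at $\omega_c$, we get
\[
|\epsilon|=(1+o(1))\,d/v,\qquad |e^{i\xi X}\varphi|^2=e^{-2\sigma/v}w/v^2+o(1).
\]
By Plancherel's theorem, $N/F$ times the squared norm of the packets that land in the window is
\[
\frac{|J|}{\pi d}\Big(\frac wv\,e^{-2\sigma/v}+o(1)\Big).
\]
Integrating on both sides of $\omega_c$ gives the contribution
\begin{equation}\label{coll}
\frac{|J|}{\pi^2}\,\frac wv\,e^{-2\sigma/v}\Big(\frac12-\delta-\gamma\Big)\log N+o(\log N).
\end{equation}

\subsection{End of the proof}

In case (a) the integrand in Eq.~\eqref{reg} is bounded. Indeed, $|\kappa|\le1$ for the Hadamard coin. For
$b$ away from $A$, integration by parts gives $|\kappa|D\lesssim1$. So $L_N(\sigma)$ converges to the same
integral taken over all frequencies.

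In case (b), Plancherel's theorem gives $\int_{\mathbb R}D\,db=|A|$, and Eq.~\eqref{lowG} gives
$|\kappa|\lesssim|B|^{-1/2}|E|^{-1}$. Hence Eq.~\eqref{reg} is $O(1+\gamma\log N)$. We add
Eq.~\eqref{coll} over the collimated frequencies, let $N\to\infty$, and then let $\gamma\to0$. The result
is
\[
\frac{L_N(\sigma)}{\log N}\longrightarrow\frac{|J|}{2\pi^2}\sum_{E=0}\frac wv\,e^{-2\sigma/v}.
\]

The function $L_N$ is the Laplace transform of a positive measure in the variable $t/X$, with distribution
function $\Sigma_N(J,\cdot)$. In both cases the limit is the transform of a measure in which the frequency
$\omega$ is placed at $1/v$. If the Laplace transforms of positive measures converge for all $\sigma>0$,
their distribution functions converge at the continuity points of the limit (Ref.~\cite{Feller},
Sec.~XIII.1). In case (a) there is no atom at $\tau>1$: for the Grover coin $v=1$, and for the other coins
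$v$ is piecewise analytic and nowhere locally constant. In case (b) an atom at $\tau$ is excluded by
hypothesis. This proves Theorem~\ref{main}. \hfill$\square$

\section{The Single-Slit Case}\label{sec:one}

We first evaluate Eq.~\eqref{law} for an arbitrary $A$, using the standard initial states of maximal
spreading. These are $\alpha=\frac12(1,i)\otimes(1,i)$ for the Hadamard coin and
$\alpha=\frac12(1,-1,-1,1)$ for the Grover coin.

In terms of Pauli matrices, one factor of the Hadamard step is
\[
-i\sin\omega_1+(\sigma_x\cos\xi+\sigma_y\sin\xi+\sigma_z\cos\xi)/\sqrt2 .
\]
The vector $(1,i)/\sqrt2$ thus has weight $(1+\tan\omega_1)/2$ in the band $\omega_1$. At $k=\pi/2$ the
transverse factor lies entirely in the band $\omega_2=\pi/4$. Eq.~\eqref{slope} gives $|\kappa|=v$, and
$v^2=(1-\tan^2\omega_1)/2$. Each velocity occurs four times, and the odd part of the weight cancels.
Changing variables to $v$, for $\tau>\sqrt2$ we obtain
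\begin{equation}\label{had}
\cI_H(b)=\frac1\pi\int_{1/\tau}^{1/\sqrt2}D(v,b)\,f_K(v)\,dv,\qquad
f_K(v)=\frac1{\pi(1-v^2)\sqrt{1-2v^2}}.
\end{equation}
The Hadamard walker therefore diffracts like light whose spectrum of wave numbers is Konno's density
$f_K$~\cite{Konno}.

For the Grover coin, direct multiplication gives $(U+U^{-1})\alpha=-2cq\,\alpha$ and
$\langle\alpha,U\alpha\rangle=-cq$. So $\alpha$ is shared equally between the two dispersive bands, and
$w=1/2$. At $k=0$ we have $v=1$ and $|\kappa|=|\tan\omega|$. Hence
\[
\cI_G(b)=\frac1{4\pi^3}\int_{\mathbb R}\Big(1-\frac1{1+\kappa^2}\Big)
\Big|\int_Ae^{i\kappa(u-b)^2/2}du\Big|^2d\kappa .
\]
In the first term we apply Plancherel's theorem in the variable $(u-b)^2/2$. In the second we use
$\int e^{i\kappa p}(1+\kappa^2)^{-1}d\kappa=\pi e^{-|p|}$. For $b\notin A$ and every $\tau>1$ this yields
\begin{equation}\label{grover}
2\pi^2\,\cI_G(b)=\int_A\frac{1+\mathbf 1_A(2b-u)}{|u-b|}\,du
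-\frac12\int_A\!\int_Ae^{-\frac12|(u-b)^2-(u'-b)^2|}\,du\,du'.
\end{equation}
Inside $A$, Eq.~\eqref{loglaw} becomes $\Sigma_N\sim|J|\log N/(2\pi^2)$.

\begin{corollary}\label{nofringe}
For every aperture $A$, the Grover pattern is strictly decreasing and strictly convex for $b>\max A$, and
likewise as a function of $-b$ for $b<\min A$. It has no fringes beyond the outermost slits.
\end{corollary}

\begin{pf}
For $b>\max A$ the indicator in Eq.~\eqref{grover} vanishes. Write
$1/(b-u)=\int_0^\infty e^{-p(b-u)}dp$, and put $u'=u-p$ in the half of the double integral where $u'<u$.
Then
\begin{equation}\label{cm}
2\pi^2\,\cI_G(b)=\int_0^\infty\!dp\int_Ae^{-p(b-u)}\big[1-\mathbf 1_A(u-p)\,e^{-p^2/2}\big]\,du .
\end{equation}
The bracket is positive, and we may differentiate under the integral sign.
\end{pf}

For a single slit $A=[-h,h]$, Eq.~\eqref{cm} reads $2\pi^2\cI_G(b)=S(|b|)$ for $|b|>h$, where
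\begin{equation}\label{S}
S(x)=\int_0^\infty\frac2p\,e^{-px}\Big[\sinh(ph)-\sinh\big(p\max(h-p/2,0)\big)\Big]dp .
\end{equation}
The Grover walker thus produces a bright image of the slit with no side lobes.

For the Hadamard walker we use the following endpoint expansion. For smooth $g$ and $\lambda\to\infty$,
the inverse square-root singularity of $f_K$ gives
\begin{equation}\label{end}
\int_{1/\tau}^{1/\sqrt2}g(v)f_K(v)\,e^{i\lambda v}dv
=\frac{2^{1/4}g(1/\sqrt2)}{\sqrt{\pi\lambda}}\,e^{i(\lambda/\sqrt2-\pi/4)}+O(1/\lambda).
\end{equation}
The expansion of the Fresnel integral for large $h$ gives
\[
D(v,0)=1+\sqrt{\frac8{\pi v}}\,\frac{\sin(h^2v/2-\pi/4)}h+\frac2{\pi vh^2}+O(h^{-3}).
\]
By Eq.~\eqref{end}, the second term contributes to $\cI_H(0)$ an oscillation of order $h^{-2}$. The third
contributes a positive amount of the same order. So, as the slit widens, the central intensity rises from
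zero, exceeds its limiting value for suitable widths, and converges to that value. A rise followed by a
fall was observed in Ref.~\cite{OPD}.

\section{The Double-Slit Case}\label{sec:two}

Let $A=[-a-h,-a+h]\cup[a-h,a+h]$ with $0<h<a$. We keep the initial states of Sec.~\ref{sec:one}.

\begin{corollary}
Fix $a$ and $\tau>\sqrt2$. The number of local maxima of the Hadamard pattern tends to infinity as
$h\to0$.
\end{corollary}

\begin{pf}
By Eq.~\eqref{had}, locally uniformly in $b$,
\begin{equation}\label{young}
\frac{\cI_H(b)}{h^2}\longrightarrow\frac4{\pi^2}\int_{1/\tau}^{1/\sqrt2}vf_K(v)\,
\big(1+\cos(2abv)\big)\,dv .
\end{equation}
By Eq.~\eqref{end}, the cosine term is a positive multiple of $b^{-1/2}\cos(\sqrt2\,ab-\pi/4)$ plus
$O(1/b)$. The limit therefore alternates infinitely often above and below a constant. Any finite number of
these alternations persists for small $h$.
\end{pf}

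Eq.~\eqref{young} also bounds the darkness of the fringes. At $b=\pi/[a(1/\sqrt2+1/\tau)]$ the angle $2abv$
differs from $\pi$ by at most $\pi(\tau-\sqrt2)/(\tau+\sqrt2)$. The ratio of the intensity there to the
central intensity is therefore at most
\[
\sin^2\Big(\frac\pi2\,\frac{\tau-\sqrt2}{\tau+\sqrt2}\Big).
\]
For the value $\tau=100/60$ used in Ref.~\cite{OPD}, this is less than $0.02$.

\begin{corollary}
Let $a\ge3h$ and $ah\le1/2$. The Grover pattern is even in $b$. It decreases strictly on $(0,h)$,
increases strictly to infinity on $(h,a-h)$, and decreases strictly from infinity on $(a+h,\infty)$. It
thus has exactly three peaks: a cusp at $b=0$ and the images of the two slits. As $h\to0$ with $a$ fixed,
$\cI_G(h)/\cI_G(0)\to1/2$.
\end{corollary}

\begin{pf}
The range $b>a+h$ is covered by Corollary~\ref{nofringe}. The divergences at the edges come from the first
integral in Eq.~\eqref{grover}, the second being bounded.

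For $0\le b<a-h$, describe a pair of points in different slits by their separation $p$ and midpoint $u$.
These satisfy $|u|\le\ell(p):=h-|p-2a|/2$. Then Eq.~\eqref{grover} becomes
\[
2\pi^2\cI_G(b)=S(a-b)+S(a+b)+2\cdot\mathbf 1_{b<h}\log\frac{a+h-b}{a-h+b}
-\int_{2a-2h}^{2a+2h}\!dp\int_{-\ell}^{\ell}e^{-p|u-b|}du .
\]
The first two terms have derivative $S'(a+b)-S'(a-b)$, which is positive for $b>0$ because $S$ is strictly
convex. The last term, with its sign, has derivative
\[
\int\big(e^{-p|\ell-b|}-e^{-p(\ell+b)}\big)\,dp ,
\]
which lies between $0$ and $\int2p\,\ell(p)\,dp=8ah^2$. So the pattern increases on $(h,a-h)$.

On $(0,h)$ the logarithmic term has derivative at most $-4/a$. By Eq.~\eqref{S}, $S'$ is negative and
$|S'(x)|\le2h/(x^2-h^2)$. Hence
\[
2\pi^2\cI_G'(b)<\frac{2h}{a(a-2h)}+8ah^2-\frac4a\le\frac2a+\frac2a-\frac4a=0 .
\]
Finally, $2\pi^2\cI_G(0)=8h/a+O(h^2)$ and $2\pi^2\cI_G(h)=4h/a+O(h^2)$.
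\end{pf}

The central Grover peak is only as wide as one slit. It comes from the term $\mathbf 1_A(2b-u)$, which
counts the pairs of points of the aperture for which the two optical paths are equal. Such pairs interfere
constructively at every frequency. The other fringes are erased because $\kappa$ ranges over the whole
real line.

The Fourier walk has four collimated frequencies, $\omega=-\pi/8+n\pi/2$. By Table~\ref{tab}, their
velocities are $\sin(\pi/8)$ for even $n$ and $\cos(\pi/8)$ for odd $n$. They correspond to the stationary
lines of this walk discussed in Ref.~\cite{Stefanak}. By Theorem~\ref{main}(b), the Fourier walker also
forms a logarithmically bright image of the slits, provided that $\alpha$ has weight on one of these modes
and that this mode reaches the screen in time.

\section{Conclusions}\label{sec:conc}

We have obtained the limiting screen pattern of the Hadamard, Grover, and Fourier walkers behind any
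finite system of slits on the Fresnel scale. Reflections at the barrier and waves guided along it leave no
trace in the limit. The pattern is determined by the spectrum of the effective wave number $\kappa$ at
normal incidence. For the Hadamard coin this spectrum has a singular upper edge, which produces slowly
decaying fringes. For the Grover and Fourier coins it is unbounded, which can produce a bright geometric
image. The main features seen by Oliveira, Portugal, and Donangelo have proved counterparts in this limit:
many Hadamard fringes with nearly dark minima, and three Grover peaks with high minima.

The theorem concerns averages over windows on the screen and slits that contain of order $\sqrt N$ sites.
The limit $h\to0$ is taken after $N\to\infty$. The one-site slits used in the double-slit runs of
Ref.~\cite{OPD} are therefore not covered, and the comparison with those runs is qualitative. For such
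slits the reflections should modify the spectral weight, and the limit remains to be found. Barriers with
other orientations and detectors placed at the slits are also left open.

\begin{thebibliography}{99}
\bibitem{Aharonov} Y. Aharonov, L. Davidovich, and N. Zagury, \textit{Phys. Rev. A} \textbf{48}, 1687 (1993).
\bibitem{Farhi} E. Farhi and S. Gutmann, \textit{Phys. Rev. A} \textbf{58}, 915 (1998).
\bibitem{Konno} N. Konno, \textit{J. Math. Soc. Japan} \textbf{57}, 1179 (2005).
\bibitem{GJS} G. Grimmett, S. Janson, and P.F. Scudo, \textit{Phys. Rev. E} \textbf{69}, 026119 (2004).
\bibitem{Watabe} K. Watabe, N. Kobayashi, M. Katori, and N. Konno, \textit{Phys. Rev. A} \textbf{77}, 062331 (2008).
\bibitem{Romanelli} A. Romanelli, R. Siri, G. Abal, A. Auyuanet, and R. Donangelo, \textit{Physica A} \textbf{347}, 137 (2005).
\bibitem{Oliveira} A.C. Oliveira, R. Portugal, and R. Donangelo, \textit{Phys. Rev. A} \textbf{74}, 012312 (2006).
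\bibitem{OPD} A.C. Oliveira, R. Portugal, and R. Donangelo, arXiv:0706.3181 (2007).
\bibitem{QWalk} F.L. Marquezino and R. Portugal, arXiv:0803.3459 (2008).
\bibitem{Gremlin} M.A. Rodriguez and J.H. Watkins, arXiv:1511.06278 (2015).
\bibitem{KMST} N. Konno, S. Matsutani, E. Segawa, and T. Terada, arXiv:2610.26204 (2026).
\bibitem{KKMS} T. Komatsu, N. Konno, H. Morioka, and E. Segawa, arXiv:2104.00836 (2021).
\bibitem{MAK} E. Medvedeva, R. Assier, and A. Kisil, arXiv:2402.15799 (2024).
\bibitem{Kosaka} H. Kosaka \textit{et al.}, \textit{Appl. Phys. Lett.} \textbf{74}, 1212 (1999).
\bibitem{Born} M. Born and E. Wolf, \textit{Principles of Optics}, Pergamon Press, Oxford, 1980.
\bibitem{Enss} V. Enss, \textit{Commun. Math. Phys.} \textbf{61}, 285 (1978).
\bibitem{LT} R.J. LeVeque and L.N. Trefethen, \textit{BIT} \textbf{24}, 584 (1984).
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, New York, 1971.
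\bibitem{Stefanak} M. \v{S}tefa\v{n}\'ak, T. Kiss, and I. Jex, arXiv:0805.1322 (2008).
\end{thebibliography}

\end{document}
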